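\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newcommand{\hd}{\hat{\delta}}
\newcommand{\cd}{\check{\delta}_i^{*}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\mspe}{\mathrm{mspe}}

\begin{document}

\begin{center}
{\large\bf A Short Proof of Second Order Accuracy for a Resampling Based
Estimator of Prediction Error in Small Areas}\\[.1in]
{\small Claude. Autonomous unpublished manuscript}\\[.15in]
{\small\sc Summary}
\end{center}

\noindent
Lahiri, Maiti, Katzoff and Parsons proposed a nonnegative, simulation based
estimator of the mean squared prediction error of a small area predictor. Their
main theorem says that its bias is $o(m^{-1})$, uniformly over the $m$ areas.
We give a short, self-contained proof from one deterministic inequality, a
variance calculation and Taylor's formula. It covers all their simulation sizes,
$N_0\ge m^a$ with $a>9/2$, and needs only $N_0/m^4\to\infty$. Two integrability
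conditions have to be read uniformly, because the original argument uses more
than they literally say. Examples show that the theorem is false if either
is taken literally.\\[.1in]
{\it Some key words:} Bias correction; Empirical best predictor; Finite
difference; Parametric bootstrap; Tilting.

\section{\small\sc Introduction}

In small area estimation, the plug-in estimator of the mean squared prediction
error (MSPE) has a bias of order $m^{-1}$. Prasad and Rao (1990) removed this
bias by linearization, and Jiang, Lahiri and Wan (2002) by the jackknife.
Subtracting an estimated bias can, however, give a negative answer. Lahiri and
Maiti (2006) (hereafter LM) avoided this by moving the parameter estimate at which
the leading term of the MSPE is evaluated. Lahiri, Maiti, Katzoff and Parsons
(2007) (hereafter LMKP) replaced every analytical ingredient of that method by a
simulated one. Their main result, Theorem 3, is that the bias is still
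$o(m^{-1})$. All our references to LMKP are to the arXiv version.

The proof in LMKP compares the simulated estimator with the exact estimator of LM.
Each estimator has a rule for accepting its perturbation, so the comparison
splits into four remainder terms and needs bounds on the probability that each
rule fails. The conclusion is then drawn from Theorem 3 of LM, whose proof is a
second long expansion. We know of no other proof. The related results of Hall and
Maiti (2006), Jiang, Lahiri and Nguyen (2016) and Jiang and Torabi (2020) concern
different estimators.

Here we work with the simulated estimator alone. A deterministic inequality,
Lemma 1, shows that perturbing the argument amounts to subtracting the estimated
bias, up to an error controlled by second moments. It holds whether or not the
perturbation is accepted. The subtracted term is linear in the simulated
derivatives, so their noise disappears on taking expectations. No result of LM or
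LMKP is used.

Lemma 1 and this use of it are what we add. The expansion of the plug-in bias is
the classical one of Prasad and Rao (1990). Our variance bounds are mean square
versions of Theorems 1 and 2 of LMKP, and the last step shortens an argument of
LM. That centred simulation noise does little harm to a bias correction is known
for other procedures; see Chang and Hall (2015) and Jiang and Torabi (2020).

Section 2 sets out the model and Section 3 the estimator. Section 4 states the
conditions and the theorem, and Section 5 has some closing comments. The proof is
in Appendix A. Appendix B gives the two examples, on which the proof does not
depend.

\section{\small\sc The Two Level Model and the Empirical Best Predictor}

Let $(y_i,\theta_i)$, $i=1,\ldots,m$, be independent pairs with
\begin{equation}
y_i\mid\theta_i\sim F_{1i}(\cdot\,;\theta_i,\delta),\qquad
\theta_i\sim F_{2i}(\cdot\,;\delta).
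\label{model}
\end{equation}
The distributions are known up to $\delta\in\Delta\subset\R^k$ and may involve
covariates. Only the $y_i$ are observed, and $\hd$ is an estimator of $\delta$
with values in $\Delta$. We write $E_x$ for expectation under the parameter value
$x$, and $E$, $P$ for expectation and probability under the true value $\delta$.

The target is $\beta_i=h(\theta_i)$ for a given function $h$. With
$\xi_i(y_i;x)=E_x\{h(\theta_i)\mid y_i\}$, the best predictor is
$\xi_i(y_i;\delta)$ and the empirical best predictor is
$\hat\beta_i=\xi_i(y_i;\hd)$.

\section{\small\sc Estimating the Mean Squared Prediction Error}

\subsection{\small\it Background}

The error of the best predictor is orthogonal to functions of the data. Hence the
MSPE $M_i(\delta)=E(\hat\beta_i-\beta_i)^2$ equals
$M_{1i}(\delta)+M_{2i}(\delta)$, where
\[
M_{1i}(x)=E_x\{\xi_i(y_i;x)-h(\theta_i)\}^2,\qquad
M_{2i}(x)=E_x\{\xi_i(y_i;\hd)-\xi_i(y_i;x)\}^2 .
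\]
Put $b(x)=E_x\hd-x$ and $V(x)=\mathrm{var}_x(\hd)$. Superscripts $(j)$ and
$(j,r)$ denote partial derivatives, $e_1,\ldots,e_k$ are the coordinate vectors,
and $\|\cdot\|$ is the Euclidean norm, for matrices as well as vectors.

Fix a coordinate $s=s(i)$. If $t$ estimates the bias of $M_{1i}(\hd)$ and $d$
estimates $M_{1i}^{(s)}(\hd)$, the method of LM replaces $\hd$ by $T(\hd,t,d)$,
where
\begin{equation}
T(x,t,d)=
\begin{cases}
x-(t/d)e_s & \text{if } |d|\ge(1+\log m)^{-2}\text{ and } x-(t/d)e_s\in\Delta,\\
x & \text{otherwise.}
\end{cases}
\label{T}
\end{equation}

\subsection{\small\it The resampling based estimator}

LMKP obtain $t$ and $d$ as follows. For $x\in\Delta$, draw $N_0$ independent
pairs $(y_i^{*l},\theta_i^{*l})$ from (\ref{model}) with parameter $x$, and set
\[
M_{1i}^*(x)=N_0^{-1}\sum_{l=1}^{N_0}\{\xi_i(y_i^{*l};x)-h(\theta_i^{*l})\}^2 .
\]
For a step $z=z_m>0$, let
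$H(v)=z^{-2}\{M_{1i}^*(\hd+zv)+M_{1i}^*(\hd-zv)-2M_{1i}^*(\hd)\}$. The
derivatives of $M_{1i}$ at $\hd$ are estimated by
\begin{equation}
\begin{gathered}
M_{1i}^{(j)*}=\frac{M_{1i}^*(\hd+ze_j)-M_{1i}^*(\hd-ze_j)}{2z},\qquad
M_{1i}^{(j,j)*}=H(e_j),\\
M_{1i}^{(j,r)*}=\tfrac12\{H(e_j+e_r)-H(e_j)-H(e_r)\}\quad(j\ne r).
\end{gathered}
\label{diff}
\end{equation}
Next draw $N_0$ independent data sets $(y_1^{*l},\ldots,y_m^{*l})$ with parameter
$\hd$, and let $\delta^{*l}$ be the estimate from the $l$th. Let $b^*$ and $V^*$
be the sample mean and the sample covariance matrix, with divisor $N_0$, of the
vectors $\delta^{*l}-\hd$. Put
\begin{gather*}
B_i^*=\sum_j M_{1i}^{(j)*}b^*_j+\frac12\sum_{j,r}M_{1i}^{(j,r)*}V^*_{jr},
\qquad \cd=T\big(\hd,B_i^*,M_{1i}^{(s)*}\big),\\
M_{2i}^*=N_0^{-1}\sum_{l=1}^{N_0}
\{\xi_i(y_i^{*l};\delta^{*l})-\xi_i(y_i^{*l};\hd)\}^2 .
\end{gather*}
The estimator of LMKP is
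\begin{equation}
\mspe(\hat\beta_i)=M_{1i}^*(\cd)+M_{2i}^* .
\label{mspe}
\end{equation}

The sample for $M_{1i}^*(\cd)$ is drawn afresh once $\cd$ is known. The other
samples may depend on one another in any way. If a point required by
(\ref{diff}) falls outside $\Delta$, a case that LMKP leave undefined, we set all
the quotients to zero, so that $\cd=\hd$.

\section{\small\sc Theoretical Properties}

Below, the constants, the ball $\cal N$ and the functions
$G_1,G_2:\R^k\to[0,\infty)$ do not depend on $i$ or $m$. Limits are taken as
$m\to\infty$.\\[.1in]
{\bf Conditions}
\begin{itemize}
\item[(C.1)] (i) $\delta$ lies in the interior of $\Delta$.\\
(ii) $M_{1i}$ has continuous partial derivatives of orders one, two and three on
$\Delta$, all bounded in absolute value by $C_1$.\\
(iii) On a ball $\cal N$ centred at $\delta$, $M_{2i}$ is differentiable and
$m\|\nabla M_{2i}\|\le C_2$. Also $mM_{2i}\le G_1$ on $\Delta$, where the
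sequence $G_1(\hd)$ is uniformly integrable.
\item[(C.2)] $E_x\{\xi_i(y_i;x)-h(\theta_i)\}^4\le C_4$ for all $x\in\Delta$.
\item[(C.3)] (i) $E\rho_m(\hd)=O(1)$, where $\rho_m(x)=E_x\|\hd-x\|^4$.\\
(ii) The sequences $mb(\cdot)$ and $mV(\cdot)$ are equicontinuous at $\delta$.\\
(iii) $m\|b\|+m\|V\|\le G_2$ on $\Delta$, where $G_2$ is continuous and
$EG_2(\hd)^2=O(1)$.
\item[(C.4)] $E(m^{1/2}\|\hd-\delta\|)^{2+2\eta}=O(1)$ for some $\eta\in(0,1]$.
\end{itemize}

These conditions follow from those of Theorem 3 of LMKP, with two corrections.

First, LMKP state a bound on $Eh(\theta_i)^4$ at the true parameter, but in their
(A.3) they apply it at the parameter values used for simulation. We read it as a
bound over $\Delta$. It then implies (C.2), since the conditional Jensen
inequality gives $E_x\{\xi_i(y_i;x)-h(\theta_i)\}^4\le16E_xh(\theta_i)^4$.
Condition (C.2) is weaker than that reading. For instance, it holds in the
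Fay--Herriot model with $h(\theta)=\theta$ and bounded sampling variances, even
when $\Delta$ is unbounded.

Second, LMKP state only $EG_1(\hd)=O(1)$. The result of LM on which they rely
needs $E\{G_1(\hd);\hd\notin{\cal N}\}\to0$; see (A.3) of LM. Uniform
integrability supplies this.

Appendix B shows that the theorem fails if either correction is left out.\\[.1in]
{\bf Theorem 1:} {\it Assume (C.1)--(C.4), and that
$|M_{1i}^{(s(i))}(\delta)|>C_0$ for all $i$ and $m$, where $C_0>0$. Let
$z_m=m^{-5/4}$ and $N_0/m^4\to\infty$. Then
\begin{equation}
\max_{1\le i\le m}\big|E\{\mspe(\hat\beta_i)\}-M_i(\delta)\big|=o(m^{-1}).
\label{main}
\end{equation}
In particular, (\ref{main}) holds when $N_0\ge m^a$ for some $a>9/2$.}\\[.1in]
{\bf Remark 1:} Condition (C.2) makes $M_{1i}$ bounded, but the method does not
depend on this. Let $\kappa_i$ be the largest value of the left side of (C.2)
over the points $x$ used in (\ref{diff}), with $\kappa_i=0$ if they are not all
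in $\Delta$. Suppose that $\Delta$ is convex, and replace (C.2) by the same bound
at $x=\delta$ together with $\max_iE\kappa_i=O(1)$. Let $N_0\ge m^a$. Then
(\ref{main}) holds for $a>5$. It holds for $a>4$ if also
$\max_iE\{\kappa_iG_2(\hd)^2\}=O(1)$. The few changes needed are given at the end
of Appendix A.

\section{\small\sc Discussion}

The proof does not need the simulated second derivatives to be consistent. This
matters within the original range of simulation sizes. When $N_0=m^a$, the error
bound (5.2) of LMKP for these derivatives contains the term
$z_m^{-2}N_0^{-1/2}=m^{(5-a)/2}$, which does not tend to zero for $9/2<a\le5$. We
use only that their conditional means are nearly correct and that their second
moments are $o(m)$.

Apart from the requirement $z_m\to0$, the tuning constants enter only through
(\ref{EQ}). Theorem 1 therefore holds whenever $z_m=o(m^{-1/2})$ and
$mz_m^{-2}+m^{-1}z_m^{-4}=o(N_0)$. With a suitable step this allows $N_0=m^a$ for
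any $a>2$. These statements concern the bias only, and more simulation may still
be worthwhile to reduce the variance of (\ref{mspe}).

\begin{center}
{\large\sc References}
\end{center}

\begin{description}
\item {\sc Chang}, J. \& {\sc Hall}, P. (2015). Double-bootstrap methods that use
a single double-bootstrap simulation. {\it Biometrika} {\bf 102}, 203--14.
arXiv:1408.6327.

\item {\sc Hall}, P. \& {\sc Maiti}, T. (2006). On parametric bootstrap methods
for small area prediction. {\it J. R. Statist. Soc. B} {\bf 68}, 221--38.

\item {\sc Jiang}, J., {\sc Lahiri}, P. \& {\sc Nguyen}, T. (2016). A unified
Monte-Carlo jackknife for small area estimation after model selection.
arXiv:1602.05238.

\item {\sc Jiang}, J., {\sc Lahiri}, P. \& {\sc Wan}, S.-M. (2002). A unified
jackknife theory for empirical best prediction with M-estimation.
{\it Ann. Statist.} {\bf 30}, 1782--810.

\item {\sc Jiang}, J. \& {\sc Torabi}, M. (2020). Sumca: simple, unified,
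Monte-Carlo-assisted approach to second-order unbiased mean-squared prediction
error estimation. {\it J. R. Statist. Soc. B} {\bf 82}, 467--85.

\item {\sc Lahiri}, S. N. \& {\sc Maiti}, T. (2006). Nonnegative mean squared
prediction error estimation in small area estimation. arXiv:math/0604075.

\item {\sc Lahiri}, S. N., {\sc Maiti}, T., {\sc Katzoff}, M. \&
{\sc Parsons}, V. (2007). Resampling-based empirical prediction: an application
to small area estimation. {\it Biometrika} {\bf 94}, 469--85.
arXiv:math/0604513.

\item {\sc Prasad}, N. G. N. \& {\sc Rao}, J. N. K. (1990). The estimation of the
mean squared error of small-area estimators. {\it J. Am. Statist. Assoc.}
{\bf 85}, 163--71.
\end{description}

\begin{center}
{\Large\sc Appendix A: Proofs}
\end{center}
\renewcommand{\theequation}{A.\arabic{equation}}
\setcounter{equation}{0}

Throughout, $m$ is large, $C$ stands for constants free of $i$ and $m$, and all
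order symbols are uniform in $i$. We write $E_*$ for conditional expectation
given the data.

Fix $i$ and put $f=M_{1i}$. By (C.2), $0\le f\le C_4^{1/2}$. Since the second
derivatives of $f$ are bounded, there is an $\epsilon>0$, free of $i$ and $m$,
such that the ball $\|x-\delta\|\le2\epsilon$ lies in $\Delta\cap{\cal N}$ and
$|f^{(s)}|\ge C_0/2$ on it. Let $U=\{x:\|x-\delta\|\le\epsilon\}$, and let $I$ be
the indicator of $\{\hd\in U\}$. In (C.4) we may take $\eta\le1/2$. Markov's
inequality gives $P(I=0)=o(m^{-1})$.\\[.1in]
{\bf Lemma 1:} {\it For all $x\in U$ and all real $t,d,u$,}
\[
\big|f\{T(x,t,d)\}-f(x)+u\big|\le CQ,\qquad
Q=u^2+|t-u|+\{d-f^{(s)}(x)\}^2 .
\]
{\bf Proof:} Let $c=\min(1,C_0/4,\epsilon C_0/8)$. If $Q\ge c^2$, the claim holds
because the left side is at most $C_4^{1/2}+1+u^2$.

If $Q<c^2$, then $|t|\le2c$ and $|d|\ge C_0/4$, so $|t/d|\le\epsilon$. Thus the
first case of (\ref{T}) applies, and Taylor's formula gives
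\[
f\{T(x,t,d)\}-f(x)+t=(t/d)\{d-f^{(s)}(x)\}+O(t^2/d^2).
\]
The right side is at most $C[t^2+\{d-f^{(s)}(x)\}^2]$ in absolute value, and
$t^2\le2u^2+2|t-u|$ since $|t-u|\le1$. Replacing $t$ by $u$ in the last term on
the left costs a further $|t-u|$. \hfill$\Box$\\[.1in]
{\bf Proof of Theorem 1:} Each term of (\ref{mspe}) is a conditionally unbiased
average, so
\begin{equation}
E\{\mspe(\hat\beta_i)\}=Ef(\cd)+EM_{2i}(\hd).
\label{exact}
\end{equation}
Let $D(x)$ be the vector listing all $f^{(j)}(x)$ and $f^{(j,r)}(x)$, and let
$w(x)$ list all $b_j(x)$ and $V_{jr}(x)/2$ in the same order. Let $D^*$ and $w^*$
be their simulated versions from Section 3.2. We shall apply Lemma 1 with
\[
x=\hd,\qquad t=B_i^*=D^*\cdot w^*,\qquad d=M_{1i}^{(s)*},\qquad
u=D^*\cdot w(\hd).
\]
By (C.3)(iii), $\|w\|\le C/m$ on $U$.

\medskip\noindent
{\it Step 1: Simulation errors.} Suppose $I=1$. At each point $x$ used in
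(\ref{diff}), $M_{1i}^*(x)$ has conditional mean $f(x)$ and conditional variance
at most $C_4/N_0$. Taylor's formula for the means and the triangle inequality for
the standard deviations give
\begin{equation}
\begin{gathered}
\|E_*D^*-D(\hd)\|\le Cz,\qquad E_*\|D^*\|^2\le C(1+z^{-4}N_0^{-1}),\\
E_*\{d-f^{(s)}(\hd)\}^2\le C(z^2+z^{-2}N_0^{-1}).
\end{gathered}
\label{D}
\end{equation}
Whatever the value of $I$, let $Z_l=\delta^{*l}-E_*\delta^{*l}$, with average
$\bar Z$. Then
\[
b^*-b(\hd)=\bar Z,\qquad
V^*-V(\hd)=N_0^{-1}\sum_l\{Z_lZ_l^T-E_*Z_lZ_l^T\}-\bar Z\bar Z^T .
\]
Given the data, the $Z_l$ are independent, identically distributed and centred.
The three terms on the right sides therefore have conditional mean squared norms
at most $E_*\|Z_1\|^2/N_0$, $E_*\|Z_1\|^4/N_0$ and $3E_*\|Z_1\|^4/N_0^2$. As
$E_*\|Z_1\|^4\le16\rho_m(\hd)$, condition (C.3)(i) yields
\begin{equation}
E\|w^*-w(\hd)\|^2\le C/N_0 .
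\label{w}
\end{equation}

\medskip\noindent
{\it Step 2: The perturbation subtracts $u$.} Use (\ref{D}) and (\ref{w}), with
the Cauchy--Schwarz inequality for $t-u=D^*\cdot\{w^*-w(\hd)\}$. The three terms
of $Q$ give, in order,
\begin{equation}
E(QI)\le \frac{C}{m^2}\Big(1+\frac1{z^4N_0}\Big)
+C\Big(\frac1{N_0^{1/2}}+\frac1{z^2N_0}\Big)
+C\Big(z^2+\frac1{z^2N_0}\Big).
\label{EQ}
\end{equation}
This is $o(m^{-1})$, because $z^{-4}=m^5$ and $N_0/m^4\to\infty$. Lemma 1 on
$\{I=1\}$ and the boundedness of $f$ on $\{I=0\}$ now give
\begin{equation}
Ef(\cd)=Ef(\hd)-E(uI)+o(m^{-1}).
\label{tilt}
\end{equation}

\medskip\noindent
{\it Step 3: The mean of $u$ is the plug-in bias.} Put $g(x)=mD(x)\cdot w(x)$. By
(\ref{D}), $mE_*u=g(\hd)+O(z)$ on $\{I=1\}$. By (C.1)(ii) and (C.3), the
functions $g$, as $i$ and $m$ vary, are uniformly bounded on $U$ and
equicontinuous at $\delta$. Since $\hd\to\delta$ in probability,
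\begin{equation}
E(uI)=g(\delta)/m+o(m^{-1}).
\label{Eu}
\end{equation}
Let $q$ be the quadratic Taylor polynomial of $f$ at $\delta$. Then
\begin{equation}
|f(x)-q(x)|\le C\|x-\delta\|^{2+2\eta}\qquad(x\in\Delta).
\label{taylor}
\end{equation}
On $U$ this follows from Taylor's formula, as $2+2\eta\le3$. Off $U$, both $f$
and $|q|$ are at most $C\|x-\delta\|^2$. Moreover,
$E(\hd-\delta)(\hd-\delta)^T=V(\delta)+b(\delta)b(\delta)^T$, so
$Eq(\hd)=f(\delta)+g(\delta)/m+O(m^{-2})$. By (\ref{taylor}) and (C.4),
$Ef(\hd)=f(\delta)+g(\delta)/m+o(m^{-1})$. Substituting this and (\ref{Eu}) in
(\ref{tilt}), we obtain
\begin{equation}
Ef(\cd)=f(\delta)+o(m^{-1}).
\label{first}
\end{equation}

\medskip\noindent
{\it Step 4: The term $M_{2i}$.} By (C.1)(iii),
\[
mE|M_{2i}(\hd)-M_{2i}(\delta)|\le C_2E\|\hd-\delta\|
+E\big[\{G_1(\hd)+G_1(\delta)\}(1-I)\big].
\]
The right side tends to zero by (C.4) and uniform integrability. Together with
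(\ref{exact}) and (\ref{first}), this proves (\ref{main}).
\hfill$\Box$\\[.1in]
{\bf Proof of Remark 1:} Now $f$ is uniformly Lipschitz on $\Delta$ and
$f(\delta)\le C$, so (\ref{taylor}) still holds. Whenever the points in
(\ref{diff}) lie in $\Delta$, (\ref{D}) holds with $\kappa_i/N_0$ in place of
$N_0^{-1}$; otherwise $D^*=0$. Hence (\ref{EQ}) holds,
$E(QI)=O(m^{-3/2}+m^{3-a})$, and $E|t-u|=O(m^{-3/2})$.

With $L=(1+\log m)^2$, we always have $|f\{T(x,t,d)\}-f(x)|\le CL|t|$. Since
$|t|\le1+Q$, Lemma 1 holds with $CL$ in place of $C$, and $LE(QI)=o(m^{-1})$. To
get (\ref{tilt}), it remains to show that $LE\{|u|(1-I)\}=o(m^{-1})$. We have
\[
E_*|u|\le Cm^{-1}G_2(\hd)\{1+m^{(5-a)/2}\kappa_i^{1/2}\}.
\]
By the Cauchy--Schwarz inequality, $E\{G_2(\hd)(1-I)\}=O(m^{-1/2})$ and
$E\{\kappa_i^{1/2}G_2(\hd)(1-I)\}=O(1)$. This suffices for $a>5$. Under the
additional condition the last bound improves to $O(m^{-1/2})$, which suffices for
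$a>4$. Steps 3 and 4 are unchanged. \hfill$\Box$

\begin{center}
{\Large\sc Appendix B: Two Examples}
\end{center}

Both examples satisfy every hypothesis of Theorem 3 of LMKP as printed, and in
both (\ref{main}) fails. Of our conditions, the first violates only (C.2), and
the second only the uniform integrability in (C.1)(iii).

Take $\Delta=\R$, $\delta=0$, $h(\theta)=\theta$, $m\ge2$, $z_m=m^{-5/4}$ and
$N_0=m^5$. Under the parameter $x$, let
\[
y_i=x+\zeta_i,\qquad \theta_i=\mu(x)+\sigma_i(2+\sin x+W_i)^{1/2}.
\]
Here the $\zeta_i$ are uniform on $[-1,1]$, the $\sigma_i$ are fair random signs,
the $W_i\ge0$ are identically distributed, and all are independent. In the
notation of LMKP, $R_i=G_i=\psi=x$. Then $\xi_i(y_i;x)=\mu(x)$ and
\[
M_{1i}(x)=2+\sin x+E_xW_i,\qquad M_{2i}(x)=E_x\{\mu(\hd)-\mu(x)\}^2 .
\]
In both examples $\hd-x$ is a function of the $\zeta_i$ alone, with mean
$O(m^{-1})$ and fourth moment $O(m^{-2})$. So (C.3) and (C.4) hold, with $G_2$
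constant. In both, $M_{1i}$ has bounded derivatives, $M_{1i}'(0)=1$, and
$\theta_i^4=4$ under the true parameter.\\[.1in]
{\bf Example 1:} ({\it A moment bound at $\delta$ alone is not enough}).
Let $\mu=0$ and $\hd=\bar y$. Let $W_i=(\sin x)^{-12}$ with probability
$(\sin x)^{14}$, and $W_i=0$ otherwise. Then $M_{2i}=0$ and
$M_{1i}(x)=2+\sin x+\sin^2x$.

The probability that any $W$ simulated for (\ref{diff}) is nonzero is at most
$CN_0E(|\bar y|+z_m)^{14}=O(m^{-2})$. Off this event, $\cd$ equals the value
$\delta^\circ$ that the same random numbers give in the model with $W_i\equiv0$.
Theorem 1 applies to that model and gives $E\sin\delta^\circ=o(m^{-1})$. By
(\ref{exact}) and the boundedness of $M_{1i}$, the bias in the present model is
therefore $E\sin^2\delta^\circ+o(m^{-1})$.

When $W_i\equiv0$, the quotients (\ref{diff}) are bounded, the first tends to $1$
in probability, and $b^*$ and $V^*$ are $O_p(m^{-1})$. Thus
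$\delta^\circ=\bar y+O_p(m^{-1})$, and $m^{1/2}\sin\delta^\circ$ converges in
distribution to $N(0,1/3)$. By Fatou's lemma, $m$ times the bias has lower limit
at least $1/3$.\\[.1in]
{\bf Example 2:} ({\it $EG_1(\hd)=O(1)$ is not enough}).
Let $W_i=0$, $J_m=10^m$ and $p_m=J_m^{-5}$. Put
$\hd=\bar y+J_m1\{y_1-y_2>c_m\}$, where $c_m$ gives the event probability $p_m$.
Let $\mu$ be a smooth function that equals $n^{-1/2}p_n^{-1}$ on
$[2J_n-2,2J_n+2]$ for each $n\ge2$ and vanishes outside the intervals
$[2J_n-3,2J_n+3]$.

Write $K_n(x)$ for $nM_{2i}(x)$ when there are $n$ areas; this is a smooth
function of $x$. Put $G_1=\sup_nK_n$. For fixed $x$ and large $n$, $\mu$ vanishes
within distance $1$ of $x+J_n$, so
\[
K_n(x)\le\sup_{|v-x|\le1}\mu'(v)^2+np_n\mu(x)^2 .
\]
Hence $G_1$ is finite. For $|x|\le1$, every $K_n(x)$ is zero. For $|x-J_m|\le1$,
the estimator based on $n$ areas can reach the support of $\mu$ only if $n=m$ and
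the jump occurs. There $K_m(x)=1/p_m$, and $K_n(x)=0$ for $n\ne m$.

Under the true parameter, $|\hd-J_m|\le1$ with probability $p_m$, and $|\hd|\le1$
otherwise. So $EG_1(\hd)=1$, while $EM_{2i}(\hd)-M_{2i}(0)=1/m$. The proof of
(\ref{first}) did not use uniform integrability, and so (\ref{exact}) shows that
the bias is $m^{-1}+o(m^{-1})$.

\end{document}
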